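\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fcr}{{\mathfrak{cr}}}
\newcommand{\CR}{{\mathfrak{CR}}}
\newcommand{\Aut}{{\mathfrak{Aut}}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\Hm}{\operatorname{Hess}^{-}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Openness of the canonical Sasaki set]{A short proof that the canonical Sasaki set is open}
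\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold with a CR structure of Sasaki type. Boyer, Galicki and Simanca proved that the Reeb vector fields in its Sasaki cone that admit a canonical, or transversally extremal, representative form an open set. We deduce this theorem from a single linearization formula, used twice. Applied along a holomorphic flow, it shows that a canonical representative is invariant under a maximal torus. Applied in the implicit function theorem, it lets the Reeb vector field move. We need neither Calabi's decomposition of the algebra of holomorphic vector fields nor any projection onto holomorphy potentials.
\end{abstract}

\maketitle

\section{Introduction}

Two basic facts are known about Calabi's extremal K\"ahler metrics \cite{cal1}. They are as symmetric as the complex structure allows, as Calabi deduced from his decomposition of the algebra of holomorphic vector fields \cite{cal2}. They also persist under small changes of the K\"ahler class, as LeBrun and Simanca proved with the help of the first fact \cite{ls}.

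In Sasakian geometry the part of the K\"ahler class is played by the Reeb vector field. Boyer, Galicki and Simanca fixed a CR structure $(\cD,J)$ and called a Reeb field canonical if the transverse holomorphic structure that it inherits from $(\cD,J)$ carries a transversally extremal Sasakian metric. Their openness theorem \cite[Theorem 7.6]{bgs} says that these fields form an open subset of the Sasaki cone.

Their proof follows the K\"ahler one. It first extends Calabi's decomposition to Sasakian manifolds. It then expresses the holomorphy potentials through a Green's operator, projects the scalar curvature away from them, and differentiates both the curvature and the moving projection. Van Coevering \cite{vc} treats more general deformations, again by means of the projected scalar curvature. Both arguments deform the Reeb field in the CR structure of the extremal metric, which in general is not $(\cD,J)$. A second route passes to a K\"ahler quotient, where the problem becomes a weighted extremal one \cite{ac,acl}, and appeals to Lahdili's weighted versions of the theorems of Calabi and LeBrun--Simanca \cite{la1,la2}. It requires orbifolds unless a regular Reeb field is available. Existence of weighted extremal metrics is now also characterized by coercivity of an energy (see \cite{jp} and its references), but this rests on difficult a priori estimates.

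Here we work directly with the equation
$$s_\theta=\theta(a)\,,$$
where $\theta$ is the contact form, $s_\theta$ is the transverse scalar curvature, and $a$ is a vector field that is also an unknown. No projection or Green's operator occurs in it, and its derivative in the direction of the Reeb field is never computed. Its linearization in $\theta$ also replaces Calabi's decomposition. Indeed, a holomorphic flow that commutes with a maximal torus of symmetries of a solution yields an element of the kernel. It follows in one line that the potential of the solution is convex along the flow, and so constant along it if the flow lies in a compact group. The resulting proof covers the general case, in which the canonical representative has a CR structure and a symmetry group different from the given ones.

Several ingredients are borrowed. The use of the implicit function theorem on invariant functions is due to \cite{ls,bgs}. Taking the vector field as an unknown is customary in gluing problems \cite{aps,sz}. The linearization formula is classical \cite{cal1,ls}, and deriving it by subtracting a Lie derivative is familiar from the moment map picture \cite{do}. The convexity is of the kind exploited by Kempf and Ness \cite{kn}. The comparison of hypersurfaces in the cone along a flow comes from \cite{hs,acl}. Our contribution is the proof of Proposition \ref{max}, which we have not seen elsewhere, and the reduction of the whole theorem to these few steps. Besides the basics of Sasakian geometry \cite{bg}, compact Lie groups and Schauder theory \cite{gt}, we quote only general facts, each stated where it is used. None of them concerns extremal metrics.

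In \S2 we fix notation and identify the Killing potentials. In \S3 we linearize the equation. In \S4 we find a canonical representative invariant under a prescribed torus, and in \S5 we vary the Reeb field and prove the openness theorem.

\section{Sasakian structures and Killing potentials}

Let $M$ be a closed connected manifold of dimension $2n+1$ with an integrable, strictly pseudoconvex CR structure $(\cD,J)$. Its automorphisms form a Lie group $\CR$ \cite{cm}, with Lie algebra $\fcr$. If $\xi\in\fcr$ is transverse to $\cD$, let $\eta_\xi$ be the $1$-form with kernel $\cD$ and $\eta_\xi(\xi)=1$, and put
$$\Phi_\xi(X)=J(X-\eta_\xi(X)\xi)\,.$$
The fields $\xi$ for which $d\eta_\xi(\cdot,J\cdot)$ is positive on $\cD$ form an open set $\fcr^+\subset\fcr$. They are the Reeb fields of the Sasakian structures with underlying CR structure $(\cD,J)$, which is of {\it Sasaki type} if $\fcr^+\neq\emptyset$. The {\it Sasaki cone} is $\kappa(\cD,J)=\fcr^+/\CR$.

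For $\xi\in\fcr^+$, the tensor $\Phi_\xi$ induces a complex structure $\bar J=\bar J_\xi$ on $TM/\R\xi$, and this makes the local leaf spaces of $\xi$ complex manifolds. A function or form is {\it basic} if it is locally pulled back from these spaces. For a basic function $\vp$ we write $d^c\vp=-d\vp\circ\bar J=-d\vp\circ\Phi_\xi$. All functions are real valued.

A Sasakian structure with Reeb field $\xi$ and transverse complex structure $\bar J$ is determined by its contact form. We thus identify the space $\cS(\xi,\bar J)$ of these structures with the set of $1$-forms $\theta$ such that $\theta(\xi)=1$ and $d\theta$ is basic and K\"ahler on the local leaf spaces. We denote by $g=d\theta(\cdot,\bar J\cdot)$ the transverse metric and by $s_\theta$ its scalar curvature. The symbols $\nabla$, $\dv$, $\Delta=\dv\nabla$ and $\langle\,,\rangle$ refer to $g$. For a basic function $f$, let
$$\Hm f=\tfrac12\bigl(\nabla^2f-\nabla^2f(\bar J\cdot,\bar J\cdot)\bigr)\,.$$
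This tensor vanishes exactly when $\nabla f$, or equivalently $\bar J\nabla f$, is transversally holomorphic.

\begin{definition}[\cite{bgs}]
A structure $\theta\in\cS(\xi,\bar J)$ is {\bf canonical} if $\Hm s_\theta=0$. Let $E$ be the set of $\xi\in\fcr^+$ for which $\cS(\xi,\bar J_\xi)$ has a canonical element. This set is $\CR$-invariant, and its image ${\mathfrak e}(\cD,J)$ in $\kappa(\cD,J)$ is the {\bf canonical Sasaki set}.
\end{definition}

The diffeomorphisms that preserve $\theta$, hence $\xi$, and also $\bar J$ form a closed group of isometries of $g+\theta\otimes\theta$. This is a compact Lie group $\Aut(\theta)$, and $\xi$ is central in its Lie algebra $\aut(\theta)$. So $\xi$ lies in the Lie algebra of every maximal torus, and functions invariant under such a torus are basic. Tori are always compact in this paper.

\begin{lemma}\label{kill}
If $a\in\aut(\theta)$, then $f=\theta(a)$ is basic, $\Hm f=0$, and
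\begin{equation}\label{dc}
d^c\vp(a)=\langle\nabla\vp,\nabla f\rangle\quad\text{for every basic function }\vp\,.
\end{equation}
If $T$ is a maximal torus of $\Aut(\theta)$, with Lie algebra $\ft$, then $a\mapsto\theta(a)$ maps $\ft$ isomorphically onto the space of $T$-invariant solutions of $\Hm f=0$. In particular, if $\theta$ is canonical, then $s_\theta=\theta(a_0)$ for some $a_0\in\ft$.
\end{lemma}

{\it Proof}. For any vector field $a$, with $f=\theta(a)$, we have $\pounds_a\theta=df+d\theta(a,\cdot)$. This vanishes exactly when $f$ is basic and $a$ projects to $\bar J\nabla f$. Hence (\ref{dc}) holds, and $a\mapsto\theta(a)$ is an $\Aut(\theta)$-equivariant bijection from $\aut(\theta)$ onto the basic solutions of $\Hm f=0$. The $T$-invariant solutions correspond to the centralizer of $T$ in $\aut(\theta)$, which is $\ft$. Finally, $s_\theta$ is $T$-invariant. \qed

\section{The linearized equation}

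Fix $\theta\in\cS(\xi,\bar J)$, and for basic $\vp$ put $L\vp=2\dv\dv\Hm\vp$.

\begin{proposition}\label{lin}
Suppose that $s_\theta=\theta(a_0)$ with $a_0\in\aut(\theta)$. Then the linearization at $\vp=0$ of the operator
$$\vp\longmapsto s_{\theta+d^c\vp}-(\theta+d^c\vp)(a_0)$$
on basic functions is $-L$.
\end{proposition}

{\it Proof}. On a local leaf space the metric varies by
$$dd^c\vp(\cdot,\bar J\cdot)=\nabla^2\vp+\nabla^2\vp(\bar J\cdot,\bar J\cdot)=\pounds_{\nabla\vp}\,g-2\Hm\vp\,.$$
The Lie derivative changes the scalar curvature by $\langle\nabla\vp,\nabla s_\theta\rangle$, which equals $d^c\vp(a_0)$ by (\ref{dc}). An arbitrary variation $h$ of a Riemannian metric changes it by $\dv\dv h-\Delta\operatorname{tr}h-\langle{\rm Ric},h\rangle$ \cite[Theorem 1.174]{be}. For $h=-2\Hm\vp$ the last two terms vanish, because $h$ is $\bar J$-anti-invariant while $g$ and ${\rm Ric}$ are $\bar J$-invariant. \qed
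\medskip

Fix $0<\alpha<1$, and let $C^{k,\alpha}_T$ denote the H\"older spaces of $T$-invariant functions on $M$.

\begin{lemma}\label{fred}
If $T$ is a maximal torus of $\Aut(\theta)$, then $L:C^{4,\alpha}_T\to C^{0,\alpha}_T$ has kernel $\theta(\ft)$, and $C^{0,\alpha}_T=\operatorname{im}L\oplus\theta(\ft)$.
\end{lemma}

{\it Proof}. The volume form of $g+\theta\otimes\theta$ is $d\mu=\theta\wedge(d\theta)^n/n!$, and $\pounds_Vd\mu=(\dv V)\,d\mu$ for every $\xi$-invariant section $V$ of $\ker\theta$. So $\Delta$ agrees on basic functions with the Riemannian Laplacian of $M$, and integration by parts gives
\begin{equation}\label{parts}
\int_M\psi\,L\vp\,d\mu=2\int_M\langle\Hm\psi,\Hm\vp\rangle\,d\mu\,.
\end{equation}
Thus $L\vp=0$ if and only if $\Hm\vp=0$. In that case $\vp$ is smooth, its gradient being holomorphic, and so $\ker L=\theta(\ft)$ by Lemma \ref{kill}.

The principal symbol of $L$ at a transverse covector $\zeta$ is $|\zeta|^4-\langle\zeta,\bar J\zeta\rangle^2=|\zeta|^4$. Hence $L$ differs from the isomorphism $(1-\Delta)^2:C^{4,\alpha}_T\to C^{0,\alpha}_T$ by an operator of lower order, which is compact. Therefore $L$ is Fredholm of index zero. By (\ref{parts}) its image is orthogonal to its kernel, and the splitting follows. \qed

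\section{Symmetries of canonical representatives}

Fix $\xi_0\in\fcr^+$, and write $\eta=\eta_{\xi_0}$ and $\bar J=\bar J_{\xi_0}$. The cone of this Sasakian structure is the complex manifold $Y=M\times\R$, with coordinate $\tau$ on the second factor and complex structure
$$I|_{\cD}=J\,,\qquad I\partial_\tau=\xi_0\,.$$
We regard functions and forms on $M$ as defined on $Y$, and put $d^cu=-du\circ I$ for functions on $Y$. The projection $TY\to TM/\R\xi_0$ is complex linear, so this agrees with our notation for basic functions. Also, $d^c\tau=\eta$.

Call $u=\tau+\psi$ a {\it potential} if $\psi$ is basic and $\theta=d^cu=\eta+d^c\psi$ belongs to $\cS(\xi_0,\bar J)$. Call it {\it canonical} if $\theta$ is. A potential gives an $I$-invariant splitting
\begin{equation}\label{split}
TY=\operatorname{span}(\partial_\tau,\xi_0)\oplus(\ker du\cap\ker\theta)\,,
\end{equation}
whose second summand projects isomorphically onto $(TM/\R\xi_0,\bar J)$. Consequently each $\sigma\in\Aut(\theta)$ acts holomorphically on $Y$, by $(x,u)\mapsto(\sigma x,u)$ in the coordinates $(x,u)$. This identifies $\Aut(\theta)$ with the group of biholomorphisms of $Y$ that preserve $\partial_\tau$ and $u$.

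Let $\fg$ be the Lie algebra of real holomorphic vector fields on $Y$ that commute with $\partial_\tau$. They descend to the compact complex manifold $M\times\R/{\mathbb Z}$, so they are complete and $\dim\fg<\infty$. By Palais' theorem \cite{pa}, the flows of a finite dimensional Lie algebra of complete vector fields generate a connected Lie transformation group with that Lie algebra. We call this group $G$. An element $\gamma\in G$ preserves $I$, $\partial_\tau$ and $\xi_0$, so it covers a diffeomorphism of $M$ that preserves $\xi_0$ and $\bar J$. Hence $u\circ\gamma$ is again a potential, with contact form $\gamma^*\theta$ and scalar curvature $s_\theta\circ\gamma$. It is canonical if $u$ is.

\begin{proposition}\label{max}
Let $u$ be a canonical potential, and $\theta=d^cu$. Then every maximal torus $T$ of $\Aut(\theta)$ is a maximal torus of $G$.
\end{proposition}

{\it Proof}. Let $\hat T\subset G$ be a torus containing $T$, and let $X$ be in its Lie algebra, with flow $\gamma_\ve$. By Lemma \ref{kill}, $s_\theta=\theta(a_0)$ with $a_0\in\ft$. Since $\gamma_\ve$ commutes with $T$, the potentials $u\circ\gamma_\ve$ are $T$-invariant and solve this equation with the same $a_0$. Differentiating at $\ve=0$ and using Proposition \ref{lin}, we see that the $T$-invariant function $f=Xu$ on $M$ satisfies $Lf=0$. By Lemma \ref{fred}, $f=d^cu(b)$ for some $b\in\ft$. As $X$ is holomorphic and commutes with $b$, (\ref{dc}) gives
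$$X(Xu)=X\bigl(d^cu(b)\bigr)=d^cf(b)=|\nabla f|^2\geq0\,.$$
So $u$ is convex along every integral curve $\R\to Y$ of $X$. It is also bounded there, because the curve lies in an orbit of the compact group $\hat T$. Hence $Xu=0$. This shows that $\hat T\subset\Aut(\theta)$, and so $\hat T=T$. \qed

\begin{corollary}\label{inv}
If $\xi_0\in E$, then every torus $T\subset G$ preserves some canonical potential.
\end{corollary}

{\it Proof}. Let $\theta_1\in\cS(\xi_0,\bar J)$ be canonical. The transverse $dd^c$-lemma \cite{ek} says that, on a closed Sasakian manifold, a real $(1,1)$-form that is the differential of a basic $1$-form equals $dd^c\psi$ for a basic function $\psi$. We apply it to $d(\theta_1-\eta)$. Then $u=\tau+\psi$ has the same transverse metric as $\theta_1$, so it is a canonical potential. By Proposition \ref{max}, it is invariant under a maximal torus $T_1$ of $G$. In a connected Lie group any two maximal tori are conjugate, as follows from the conjugacy of maximal compact subgroups \cite[Chapter XV]{ho}. So $\gamma T\gamma^{-1}\subset T_1$ for some $\gamma\in G$, and $u\circ\gamma$ is $T$-invariant. \qed

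\section{Variation of the Reeb vector field}

We begin with the case in which the given CR structure underlies the canonical representative.

\begin{proposition}\label{ift}
Suppose that $\eta=\eta_{\xi_0}$ is canonical, and let $T$ be a maximal torus of $\Aut(\eta)$. Then $\cS(\xi,\bar J_\xi)$ has a canonical element for every $\xi\in\ft$ near $\xi_0$.
\end{proposition}

{\it Proof}. For $\xi\in\ft$ near $\xi_0$, $\vp\in C^{4,\alpha}_T$ near $0$, and $a\in\ft$, put
$$\theta=\eta_\xi-d\vp\circ\Phi_\xi\,,\qquad F(\xi,\vp,a)=s_\theta-\theta(a)\in C^{0,\alpha}_T\,.$$
The function $\vp$ is basic for every such $\xi$. So $\theta$ is, apart from its finite regularity, a $T$-invariant element of $\cS(\xi,\bar J_\xi)$.

The map $F$ is smooth. To see this, cover $M$ by finitely many relatively compact flow boxes of $\xi_0$. Their transverse slices remain transverse to $\xi$, and $s_\theta$ is the scalar curvature of the restriction of $d\theta(\cdot,\Phi_\xi\cdot)$ to these slices. It is therefore a smooth function of the point, of $\xi$, and of the derivatives of $\vp$ of order at most four.

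By Lemma \ref{kill}, $F(\xi_0,0,a_0)=0$ for some $a_0\in\ft$. By Proposition \ref{lin}, the derivative of $F$ in $(\vp,a)$ at this point is
$$(\vp,b)\longmapsto-L\vp-\eta(b)\,.$$
By Lemma \ref{fred}, this is an isomorphism once $\vp$ is restricted to a closed complement of $\eta(\ft)$. The implicit function theorem gives a solution $(\vp,a)$ of $s_\theta=\theta(a)$ for every $\xi$ near $\xi_0$.

It remains to check that $\vp$ is smooth. In holomorphic coordinates on a local leaf space of $\xi$, write $d\theta=dd^cv$ with $v-\vp$ smooth, and put $w=\log\det(v_{j\bar k})$. For each real coordinate $x$ we have
$$v^{j\bar k}w_{j\bar k}=-\theta(a)\,,\qquad v^{j\bar k}(\partial_xv)_{j\bar k}=\partial_xw\,.$$
If $v\in C^{m,\alpha}$ with $m\geq4$, then $v^{j\bar k}$ and $\theta(a)$ are in $C^{m-2,\alpha}$. Schauder regularity \cite[Theorem 6.17]{gt} gives $w\in C^{m,\alpha}$ from the first equation, and then $v\in C^{m+1,\alpha}$ from the second. So $\theta$ is smooth. Since $a\in\aut(\theta)$, Lemma \ref{kill} shows that $\theta$ is canonical. \qed
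\medskip

We can now prove the theorem of Boyer, Galicki and Simanca.

\begin{theorem}\label{main}
For any {\rm CR} structure $(\cD,J)$ of Sasaki type on a closed manifold $M$, the set $E$ is open in $\fcr^+$. Consequently ${\mathfrak e}(\cD,J)$ is open in $\kappa(\cD,J)$, whether the Sasaki cone is viewed as the quotient $\fcr^+/\CR$ or as the set of positive elements in the Lie algebra of a maximal torus of $\CR$.
\end{theorem}

{\it Proof}. Let $\xi_0\in E$, and keep the notation of \S4. Let $T$ be a maximal torus of $K=\Aut(\eta)$, acting on $Y$ so as to preserve $\tau$. By Corollary \ref{inv}, there is a $T$-invariant canonical potential $u$. We compare the $T$-invariant hypersurfaces
$$M=\{\tau=0\}\,,\qquad M'=\{u=0\}$$
of $Y$, each with its induced CR structure. By (\ref{split}), the projection $M'\to M$ identifies $\eta'=d^cu|_{M'}$ with the canonical structure defined by $u$. We apply Proposition \ref{ift} to $M'$ and a maximal torus of $\Aut(\eta')$ containing $T$. For each $\xi\in\ft$ near $\xi_0$, it gives a canonical structure $\theta'\in\cS(\xi,\bar J'_\xi)$ on $M'$.

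We carry $\theta'$ back to $M$ along the field $Z=-I\xi\in\fg$, which commutes with $\xi$. The functions $Z\tau=\eta(\xi)$ and $Zu=d^cu(\xi)$ are independent of $\tau$ and equal $1$ when $\xi=\xi_0$, so they exceed $1/2$ for $\xi$ near $\xi_0$. Each orbit of $Z$ therefore meets each of $M$ and $M'$ exactly once, and transversally. This defines a diffeomorphism $p:M\to M'$ with $p_*\xi=\xi$. Along either hypersurface, the complex normal bundle of $\xi$ is $TY/\operatorname{span}(\xi,I\xi)$. At each point $dp$ agrees modulo $Z$ with the differential of a map in the holomorphic flow of $Z$. Hence $p$ carries $\bar J_\xi$ to $\bar J'_\xi$, and $p^*\theta'$ is a canonical element of $\cS(\xi,\bar J_\xi)$. So $E$ contains a neighborhood of $\xi_0$ in $\ft$.

Finally, we pass from $\ft$ to $\fcr$. Give $\fcr$ a $K$-invariant inner product. The group $K$ fixes $\xi_0$, and every element of its Lie algebra $\fk$ is $K$-conjugate to one of $\ft$. So $E$ contains a ball about $\xi_0$ in $\fk$. The operator $\operatorname{ad}\xi_0$ is skew-symmetric with kernel $\fk$, whence $\fcr=\fk\oplus[\fcr,\xi_0]$. The map $\CR\times\fk\to\fcr$, $(\sigma,\xi)\mapsto\sigma_*\xi$, is thus a submersion at $(1,\xi_0)$. As $E$ is $\CR$-invariant, it contains a neighborhood of $\xi_0$ in $\fcr$. \qed

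\begin{example}
The construction is easy to see on a sphere. Let $M=\{\rho=1\}\subset\C^{n+1}$, where $\rho(\lambda z)=|\lambda|\rho(z)$ and $\rho^2$ is smooth, positive and strictly plurisubharmonic away from the origin. Let $\xi_0$ generate the scalar circle action. Then $Y=\C^{n+1}\setminus\{0\}$, $\tau=\log\rho$ and $G=GL(n+1,\C)$. The logarithm of any Hermitian norm is a canonical potential, and Corollary \ref{inv} reflects the fact that a torus of linear maps preserves such a norm. The hypersurface $M'$ is then a round sphere, whose CR structure and symmetry group will usually differ from those of $M$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ac}
V. Apostolov \& D.M.J. Calderbank, {\it The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann., 379 (2021), pp. 1047--1088.

\bibitem{acl}
V. Apostolov, D.M.J. Calderbank \& E. Legendre, {\it Weighted K-stability of polarized varieties and extremality of Sasaki manifolds}, Adv. Math., 391 (2021), 107969.

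\bibitem{aps}
C. Arezzo, F. Pacard \& M. Singer, {\it Extremal metrics on blowups}, Duke Math. J., 157 (2011), pp. 1--51.

\bibitem{be}
A.L. Besse, {\it Einstein Manifolds}, Springer, 1987.

\bibitem{bg}
C.P. Boyer \& K. Galicki, {\it Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{bgs}
C.P. Boyer, K. Galicki \& S.R. Simanca, {\it Canonical Sasakian metrics}, Comm. Math. Phys., 279 (2008), pp. 705--733; arXiv:math/0604325.

\bibitem{cal1}
E. Calabi, {\it Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Studies 102, Princeton University Press, 1982, pp. 259--290.

\bibitem{cal2}
E. Calabi, {\it Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985, pp. 95--114.

\bibitem{cm}
S.S. Chern \& J.K. Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math., 133 (1974), pp. 219--271.

\bibitem{do}
S.K. Donaldson, {\it Remarks on gauge theory, complex geometry and $4$-manifold topology}, in Fields Medallists' Lectures, World Scientific, 1997, pp. 384--403.

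\bibitem{ek}
A. El Kacimi-Alaoui, {\it Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math., 73 (1990), pp. 57--106.

\bibitem{gt}
D. Gilbarg \& N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hs}
W. He \& S. Sun, {\it Frankel conjecture and Sasaki geometry}, Adv. Math., 291 (2016), pp. 912--960.

\bibitem{ho}
G. Hochschild, {\it The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{jp}
S. Jubert \& C.-M. Pan, {\it Extremal Sasaki manifolds and weighted K-stability}, arXiv:2610.10216 (2026).

\bibitem{kn}
G. Kempf \& L. Ness, {\it The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979, pp. 233--243.

\bibitem{la1}
A. Lahdili, {\it Automorphisms and deformations of conformally K\"ahler, Einstein--Maxwell metrics}, J. Geom. Anal., 29 (2019), pp. 542--568.

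\bibitem{la2}
A. Lahdili, {\it K\"ahler metrics with constant weighted scalar curvature and weighted K-stability}, Proc. London Math. Soc., 119 (2019), pp. 1065--1114.

\bibitem{ls}
C. LeBrun \& S.R. Simanca, {\it On the K\"ahler classes of extremal metrics}, in Geometry and Global Analysis (Sendai, 1993), Tohoku University, 1993, pp. 255--271.

\bibitem{pa}
R.S. Palais, {\it A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc., 22 (1957).

\bibitem{sz}
G. Sz\'ekelyhidi, {\it On blowing up extremal K\"ahler manifolds}, Duke Math. J., 161 (2012), pp. 1411--1453.

\bibitem{vc}
C. van Coevering, {\it Stability of Sasaki-extremal metrics under complex deformations}, Int. Math. Res. Not. (2013); arXiv:1204.1630.

\end{thebibliography}
\end{document}
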